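\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On Subcubes Containing Exactly One Codeword}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number $X$ of words of a binary code of length $n$ that lie in a random
$d$-dimensional subcube is considered, for large $d$ and $n-d$. Alon, Axenovich
and Goldwasser conjectured that $\P(X=1)\le 1/e+o(1)$ when $n\gg d$. This sharp
bound is proved for all codes for which $\E X^2$ stays bounded, and the Poisson
law is shown to be the only extremal limit among them. The proof rests on a
structure theorem: inside a typical subcube, the coordinates of any such code,
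linear or not, behave asymptotically like uniformly random affine functions
over $\F_2$. As a consequence, among codes of bounded mean list size, random
codes maximize the probability of unique erasure decoding at every fixed
nonnegative overhead. The conjecture is not settled here for codes with
unbounded second moment.
\end{abstract}

\begin{IEEEkeywords}
Hypercube statistics, erasure decoding, Gowers norms, nonlinear codes
\end{IEEEkeywords}

\section{Introduction}

Let $A$ be a subset of the Hamming space $H_n=\{0,1\}^n$. A $d$-subcube of $H_n$
is obtained by fixing $n-d$ coordinates and leaving the other $d$ free. Choose
such a subcube $Q$ uniformly at random and put $X=|A\cap Q|$. In coding terms,
$X$ counts the codewords that are compatible with a random received word having
$d$ erasures. The limit as $n\to\infty$ of $\max_A\P(X=s)$ is denoted by
$\lambda(d,s)$ in \cite{AAG}, where Alon, Axenovich and Goldwasser introduce it
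under the name of \emph{hypercube statistics}. A random set of density $2^{-d}$
gives $\lambda(d,1)\ge 1/e$, and they conjecture that
\begin{equation}\label{conj}
\lambda(d,1)\to 1/e\qquad\text{as } d\to\infty .
\end{equation}
They prove that $\lambda(d,1)$ is bounded away from $1$ for large $d$. Some
values of $\lambda(d,s)$ for small $d$ are computed in \cite{BP}, and Xu
\cite{X} studies the variant in which $Q$ is a random affine subspace. The
analogue of \eqref{conj} for graphs is the edge-statistics conjecture
\cite{AHKT}, which was proved in \cite{KST,FS,MMNT}.

One cannot prove \eqref{conj} by showing that $X$ is close to a mixture of
Poisson variables. For a linear code, $X$ is zero or a power of $2$, and for
Hamming codes its limit law has no exponential moment. Affine subspaces can be
handled by Gowers norms, but this uses the fact that their possible directions
form a group, whereas the directions of a subcube have weight one.

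We show that this difference disappears in the limit, provided that $\E X^2$ is
bounded (Theorem~\ref{linear}). The limiting generating function of $X$ is then
log-convex (Theorem~\ref{main}), and the bound $1/e$ follows, together with its
case of equality (Corollary~\ref{cormain}). The hypothesis is a single linear
inequality on the distance distribution of a code of density $O(2^{-d})$. Both
random codes and Hamming codes satisfy it, and nothing is assumed about higher
moments. It is nevertheless a real restriction, and we do \emph{not} prove
\eqref{conj} in full.

Section~\ref{elem} collects elementary facts on moments and on affine
subspaces. Section~\ref{asym} states the main results and reduces them to the
structure theorem, which is proved in Section~\ref{struct}.
Section~\ref{constr} gives three families of examples, and
Section~\ref{concl} describes what remains open.

\section{Elementary bounds}\label{elem}

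Let $A_i$ be the number of ordered pairs of codewords at distance $i$, divided
by $|A|$. Two words at distance $i$ both lie in $Q$ with probability
$2^{d-n}\binom{d}{i}/\binom{n}{i}$. Hence
\[
\mu:=\E X=|A|\,2^{d-n},\qquad
\E X^2=\mu\sum_{i=0}^d A_i\binom{d}{i}\Big/\binom{n}{i}.
\]
If a uniform codeword is sent and $d$ random coordinates are erased, the list
of compatible codewords has size $s$ with probability $s\P(X=s)/\mu$. So the
mean list size is $\E X^2/\mu$, and decoding is unique with probability
$\P(X=1)/\mu$. The number of received symbols exceeds $\log_2|A|$ by the
\emph{overhead} $\log_2(1/\mu)$.

We now turn to affine subspaces. Let $D\ge2$, and let $x,h_1,\dots,h_D$ be
independent and uniform in $\F_2^k$. For a real function $F$ on $\F_2^k$, the
average
\[
\E\prod_{\omega\in\{0,1\}^D}F(x+\omega_1h_1+\dots+\omega_Dh_D)
\]
is nonnegative, and its $2^D$-th root $\|F\|$ is a norm, the Gowers norm
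\cite{G}, \cite[Section 11.1]{TV}. Throughout, $\N=\{0,1,2,\dots\}$ and
$0^0=1$.

\begin{prop}\label{gowers}
Let $w:\F_2^k\to\N$ and
$W=\sum_{\omega}w(x+\omega_1h_1+\dots+\omega_Dh_D)$. Put $G(t)=\E t^W$ and
$N=2^D$. Then $G\ge0$ on $[-1,1]$, and $G^{1/N}$ is convex on $[0,1]$.
\end{prop}
\begin{IEEEproof}
We have $G(t)=\|t^w\|^N$. For each $v$, the function $t\mapsto t^{w(v)}$ is
nonnegative and convex on $[0,1]$. The Gowers norm is convex, and it is
monotone on nonnegative functions.
\end{IEEEproof}

\noindent\emph{Remark:} With $a=G(0)^{1/N}$ we get $G(t)\le(a+t(1-a))^N$ on
$[0,1]$, with equality at $0$. Hence
$\P(W=1)\le Na^{N-1}(1-a)\le(1-1/N)^{N-1}$. This is the Poisson bound for
affine subspaces conjectured in \cite{X}. The argument may well be known, and
we claim no novelty for it.

We shall need a version in which the subspace is given by equations.

\begin{prop}\label{equations}
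Let $w:\F_2^k\to\N$, and let $\Lambda:\F_2^k\to\F_2^m$ be a uniformly random
affine map. Put $V=\sum_{v:\Lambda(v)=0}w(v)$, $g(t)=\E t^V$ and
$\delta=2^{1-m}$. Then $g(-1)\ge-\delta$, and for $s,t\in[0,1]$ and
$0<\alpha<1$,
\[
g(\alpha s+(1-\alpha)t)\le(g(s)+\delta)^\alpha(g(t)+\delta)^{1-\alpha}+\delta .
\]
\end{prop}
\begin{IEEEproof}
Take $D\ge\max\{k,m,2\}$ and extend $w$ by zero to $\F_2^{m+D}$. This does not
change the law of $V$. The map $\Lambda$ is now onto with probability at least
$1-2^{-D}$. Conditionally on that event, its zero set is a uniform affine
subspace of dimension $D$. Likewise, $h_1,\dots,h_D\in\F_2^{m+D}$ are linearly
independent with probability at least $1-2^{-m}$. Conditionally on that event,
$W$ is the sum of $w$ over a uniform affine subspace of dimension $D$.

So $V$ and $W$ are at total variation distance at most $2^{-m}$, and
$|g-G|\le\delta$ on $[-1,1]$. By Proposition~\ref{gowers}, $g(-1)\ge-\delta$ and
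\[
g(\alpha s+(1-\alpha)t)\le
\Big(\alpha(g(s)+\delta)^{1/N}+(1-\alpha)(g(t)+\delta)^{1/N}\Big)^N+\delta .
\]
As $D\to\infty$, the power mean on the right tends to the geometric mean.
\end{IEEEproof}

\section{Asymptotics}\label{asym}

A probability distribution on $\N$ is called a \emph{limit law} if it is the
limit of the laws of $X$ along some sequence of triples $(n,d,A)$ with
$d\to\infty$ and $n-d\to\infty$.

\begin{thm}\label{main}
Let $(p_s)_{s\ge0}$ be a limit law with $\sum_s s^2p_s<\infty$, and let
$g(t)=\sum_sp_st^s$. Then $g$ is positive and log-convex on $[0,1]$, and
$g(-1)\ge0$.
\end{thm}

\begin{cor}\label{cormain}
Consider a sequence of triples $(n,d,A)$ with $d\to\infty$, $n-d\to\infty$ and
$\E X^2$ bounded. Then:
\begin{enumerate}
\item $\P(X=1)\le 1/e+o(1)$;
\item if $\P(X=1)\to1/e$, then $X$ converges to the Poisson law of mean $1$;
\item if $\E X\to\mu\in(0,1]$, then $\P(X=1)\le\mu e^{-\mu}+o(1)$, so the
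probability of unique decoding from $d$ erasures is at most $e^{-\mu}+o(1)$;
\item $\P(X\text{ is odd})\le1/2+o(1)$.
\end{enumerate}
\end{cor}

\begin{IEEEproof}[Proof of Corollary~\ref{cormain}]
The variables $X$ are tight and uniformly integrable. So every subsequence has
a further subsequence along which $X$ converges to a limit law $(p_s)$, and
$\E X$ converges to its mean $\mu$. It suffices to argue along such a
subsequence. The limit law has finite second moment by Fatou's lemma.

By Theorem~\ref{main}, $\psi=\ln g$ is convex on $[0,1]$, with $\psi(1)=0$.
Put $y=-\psi(0)$, which is the slope of the chord of $\psi$. Then
\[
p_1/p_0=\psi'(0)\le y\le\psi'(1)=\mu .
\]
Hence $p_1\le ye^{-y}$, which gives 1) and 3). If $p_1=1/e$, then
$y=\psi'(0)=1$, and convexity forces $\psi(t)=t-1$. This is 2). Finally, 4)
restates $g(-1)\ge0$.
\end{IEEEproof}

To prove Theorem~\ref{main} we keep track of the relative position of the
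codewords in a subcube. A \emph{configuration} is a finite set $P$, possibly
empty, with a probability distribution $\pi$ on $\{\pm1\}^P$ that is invariant
under $f\mapsto-f$. A sample $f=(f_p)_{p\in P}$ from $\pi$ is called a
\emph{column}. Configurations are taken up to relabelling of their points.
Those of a given size form a compact metrizable space, and we give the set of
all configurations the disjoint union topology.

To \emph{cut} a configuration is to draw a column $f$ and keep the set
$\{p:f_p=1\}$. This set is equipped with the corresponding marginal of $\pi$,
without any conditioning on $f$. A \emph{tower} is a sequence
$(\rho_m)_{m\ge0}$ of laws of random configurations such that cutting a sample
of $\rho_{m+1}$ gives a sample of $\rho_m$.

\begin{prop}\label{tower}
Every limit law is the law of $|P|$ under $\rho_0$ for some tower.
\end{prop}
\begin{IEEEproof}
Given $(n,d,A)$ and $m\le n-d$, take a uniform $(d+m)$-subcube, and let $P$ be
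the set of codewords in it. Let $\pi$ be the law of
$(\sigma(-1)^{p_j})_{p\in P}$, where $j$ is a uniform free coordinate and
$\sigma$ is an independent uniform sign. The size $|P|$ is a sum of $2^m$
variables, each distributed as $X$. So for each $m$ these random configurations
are tight. Along a diagonal subsequence, their laws converge weakly to some
$\rho_m$ for every $m$.

For $m\ge1$, a cut keeps the codewords in a uniform facet of the subcube, and
this facet is a uniform $(d+m-1)$-subcube. The marginal of $\pi$ differs from
the distribution attached to the facet only through the coordinate just fixed,
hence by at most $1/(d+m)$ in total variation.

Let $\Phi$ be a continuous function on configurations that vanishes when $|P|$
is large. Then $\Phi$ is uniformly continuous, and the expectation of $\Phi$
after a cut is a bounded continuous function of the initial configuration.
Passing to the limit, $\Phi$ has the same mean under $\rho_{m-1}$ as under the
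cut of $\rho_m$. These two laws are therefore equal.
\end{IEEEproof}

A tower is \emph{square integrable} if $\E|P|^2<\infty$ under $\rho_0$. A
configuration is \emph{affine} if there are vectors $x_p\in\F_2^k$, $p\in P$,
not necessarily distinct, such that $\pi$ is the law of
$((-1)^{\ell(x_p)})_{p\in P}$ for a uniform affine function
$\ell:\F_2^k\to\F_2$.

\begin{thm}\label{linear}
In a square integrable tower, $\rho_m$-almost every configuration is affine,
for every $m$.
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
Take the tower of Proposition~\ref{tower}, which is square integrable. The
limit law is that of the number of points left after $m$ cuts of a sample of
$\rho_m$. By Theorem~\ref{linear}, conditionally on the sample, this number is
distributed as $V$ in Proposition~\ref{equations}, with
$w(v)=|\{p:x_p=v\}|$. We average the conclusions of that proposition over the
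sample, using H\"older's inequality, and let $m\to\infty$. This gives
$g(-1)\ge0$ and
\[
g(\alpha s+(1-\alpha)t)\le g(s)^\alpha g(t)^{1-\alpha}.
\]
In particular $g(0)\ge g(1/2)^2>0$.
\end{IEEEproof}

\section{The structure of square integrable towers}\label{struct}

In this section we prove Theorem~\ref{linear}. Averages under $\pi$ are written
$\langle\cdot\rangle$, and $f_S=\prod_{p\in S}f_p$. The main object is the
positive definite kernel
\[
\beta(p,q)=\langle f_pf_q\rangle .
\]
We also put $a(p,q)=(1+\beta(p,q))/2=\pi(f_p=f_q)$. We first show that
$\beta>0$ is an equivalence relation with small classes. We deduce that $\beta$
only takes the values $0$ and $1$. Bessel's inequality then determines all
higher correlations.

Fix a square integrable tower, and let $B=\E|P|^2$ under $\rho_0$. We may
assume $B>0$. For any $M$, we realize $\rho_M,\dots,\rho_0$ on one probability
space. Draw $(P_M,\pi)$ from $\rho_M$, draw columns $f^{(M)},\dots,f^{(1)}$
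independently from $\pi$, and set
\[
P_{m-1}=\{p\in P_m:f^{(m)}_p=1\}.
\]
By the symmetry of $\pi$, a point survives a cut with probability $1/2$, and a
pair $(p,q)$ survives with probability $a(p,q)/2$. Pairs are ordered, and $p=q$
is allowed.

The sign patterns of $M$ columns divide $P_M$ into $2^M$ cells, each of law
$\rho_0$. Hence
\begin{equation}\label{second}
\E|P_M|^2\le4^MB .
\end{equation}
In particular, every shifted tower $(\rho_{m+l})_{m\ge0}$ is square integrable.
So an almost sure property that is proved at level $0$ for all square
integrable towers holds at every level.

For $p\in P_m$, let $S_m(p)=\sum_{q\in P_m}a(p,q)^m$. Counting the surviving
pairs gives
\begin{equation}\label{list}
\E\sum_{p\in P_M}2^{-M}S_M(p)=B .
\end{equation}

\subsection{Positive correlation is transitive}

\begin{prop}\label{trans}
Almost surely, $\beta(p,q)\ge0$ and $\beta(p,r)\ge\beta(p,q)\beta(q,r)$ for all
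points $p,q,r$. Thus $\beta>0$ is an equivalence relation. Its classes $C$ in
$P_M$ satisfy
\begin{equation}\label{small}
\lim_{M\to\infty}\E\sum_C\big(2^{-M}|C|\big)^2=0 .
\end{equation}
\end{prop}
\begin{IEEEproof}
Let $0<\eta<1$. By \eqref{second}, the expected number of pairs in $P_0$ with
$\beta\le-\eta$ is at most $4^MB((1-\eta)/4)^M$. This holds for all $M$, so
almost surely there is no such pair.

Call a triple bad if $\beta(p,r)\le\beta(p,q)\beta(q,r)-\eta$. The odd moments
of $\pi$ vanish, so a bad triple survives a cut with probability
\[
\frac{1+\beta(p,q)+\beta(q,r)+\beta(p,r)}{8}
\le\Big(1-\frac\eta4\Big)\frac{a(p,q)\,a(q,r)}{2}.
\]
Let $L>0$. By \eqref{list}, the probability that $P_0$ contains a point $q$
with $S_M(q)>L$ is at most $B/L$. The expected number of bad triples in $P_0$
with $S_M(q)\le L$ is at most
\[
\Big(1-\frac\eta4\Big)^M\,\E\sum_{q:\,S_M(q)\le L}2^{-M}S_M(q)^2
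\le\Big(1-\frac\eta4\Big)^MLB .
\]
Letting $M\to\infty$ and then $L\to\infty$, we see that $P_0$ almost surely
has no bad triple. Since $\eta$ is arbitrary, both inequalities follow.

Finally, a pair survives $M$ cuts with probability $((1+\beta)/4)^M$. The
expectation in \eqref{small} therefore equals
\[
\E\sum_{p,q\in P_0:\ \beta(p,q)>0}(1+\beta(p,q))^{-M},
\]
which tends to $0$ by dominated convergence.
\end{IEEEproof}

\subsection{There are no intermediate correlations}

The next result is the heart of the proof. Suppose that pairs with
$0<\beta<1$ occur. We count them with weights, at each point and in each class.
A symmetry shows that the count of a class can fluctuate only when the counts
at its points do, and the total fluctuation at the points is bounded. This will
prevent the small classes of \eqref{small} from producing such a pair at
level~$0$.

\begin{prop}\label{zeroone}
Almost surely, $\beta(p,q)\in\{0,1\}$ for all $p,q$.
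\end{prop}
\begin{IEEEproof}
Suppose not. For $0<\eta<1$, say that $p$ and $q$ are \emph{linked} if
$0<\beta(p,q)\le1-\eta$. We can choose $\eta$ and $c>0$ so that $P_0$ contains
a linked pair with probability at least $2c$. Put $L=B/c$ and fix $M$.

\emph{Truncation.} A point $p\in P_m$ is \emph{active at level $m$} if
$S_l(p)\le L$ for all $m\le l\le M$. Condition on $(P_M,\pi)$ and on the
survival of $p$ through all $M$ cuts. The columns are then independent with law
$\pi(\cdot\mid f_p=1)$, under which $f_q=1$ with probability $a(p,q)$. So
$S_M(p),\dots,S_0(p)$ is a nonnegative martingale. By Doob's inequality, it
exceeds $L$ with probability at most $S_M(p)/L$. By \eqref{list}, the expected
number of inactive points in $P_0$ is then at most $B/L=c$. Hence
\begin{equation}\label{survive}
\P(\text{there are two linked points active at level }0)\ge c .
\end{equation}

For $p$ active at level $m$, define
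\[
u_m(p)=\sum_q(1-\beta(p,q))\,a(p,q)^m,\qquad
v_m(p)=\sum_q(1+\beta(p,q))\,a(p,q)^m,
\]
where $q$ runs over the points that are active at level $m$ and linked to $p$.
Then
\begin{equation}\label{uv}
u_m\le L,\qquad v_m\le2L,\qquad v_m\le2u_m/\eta .
\end{equation}
For each class $C$ of $P_M$, put
\[
Y_m(C)=2^{-m}\sum_{p\in C}u_m(p),
\qquad\text{and let}\qquad
R_m=2^{-m}\sum_p\Big(\sqrt{u_m(p)}+\sqrt{v_m(p)}\Big).
\]
Here and below, sums over $p$ only involve points active at level $m$.

\emph{One cut.} Fix $m\ge1$. Condition on $(P_M,\pi)$ and
$f^{(M)},\dots,f^{(m+1)}$, and write $\E_m$ for the conditional expectation.
Abbreviate $f=f^{(m)}$, $u=u_m$, $v=v_m$ and $Y=Y_m(C)$. With the same range of
$q$ as above, let
\begin{align*}
u'(p)&=\sum_q(1-\beta(p,q))\,a(p,q)^{m-1}\,\one[f_q=f_p],\\
v'(p)&=\sum_q(1+\beta(p,q))\,a(p,q)^{m-1}\,\one[f_q=f_p].
\end{align*}
Then $\E_mu'=u$ and $\E_mv'=v$. Since $a\ge1/2$, we have $u'\le2u$ and
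$v'\le2v$. Both $u'$ and $v'$ are invariant under $f\mapsto-f$. If $p$ is still
active at level $m-1$, then $f_p=1$, $u_{m-1}(p)\le u'(p)$ and
$v_{m-1}(p)\le v'(p)$. It follows that
\begin{equation}\label{Rstep}
\E_mR_{m-1}\le2^{-m}\sum_p\E_m\Big(\sqrt{u'(p)}+\sqrt{v'(p)}\Big),
\end{equation}
and that $Y':=2^{-m}\sum_{p\in C}(1+f_p)u'(p)$ satisfies
\begin{equation}\label{Ystep}
Y_{m-1}(C)\le Y',\qquad\E_mY'=Y .
\end{equation}

Since $(1+\beta)a^{m-1}=2a^m$, we have
\[
\sum_q(1+\beta(p,q))\,a(p,q)^{m-1}\,\one[f_q\ne f_p]=u(p)+v(p)-v'(p).
\]
Multiply by $f_p$ and sum over $p\in C$. Linked points lie in the same class,
so on the left the terms $(p,q)$ and $(q,p)$ cancel. Therefore
$\sum_{p\in C}f_pu(p)=\sum_{p\in C}f_p(v'(p)-v(p))$, and
\begin{equation}\label{key}
Y'-Y=2^{-m}\sum_{p\in C}\Big[(1+f_p)\big(u'(p)-u(p)\big)
+f_p\big(v'(p)-v(p)\big)\Big].
\end{equation}
If $u(p)=0$, then $u'(p)=v(p)=v'(p)=0$. If $Y=0$, then $Y'=0$. Such points and
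classes are omitted from the quotients below. By \eqref{key}, the
Cauchy--Schwarz inequality and \eqref{uv},
\begin{align}
\frac{(Y'-Y)^2}{Y}
&\le2^{-m}\sum_{p\in C}\frac{8(u'-u)^2+2(v'-v)^2}{u}\notag\\
&\le\frac8\eta\,2^{-m}\sum_{p\in C}
\left[\frac{(u'-u)^2}{u}+\frac{(v'-v)^2}{v}\right].\label{CS}
\end{align}
For $0<z\le2L$ and $0\le z'\le2z$,
\[
\sqrt z+\frac{z'-z}{2\sqrt z}-\sqrt{z'}
=\frac{(z'-z)^2}{2\sqrt z\,(\sqrt z+\sqrt{z'})^2}
\ge\frac{(z'-z)^2}{12\sqrt{2L}\,z}.
\]
Apply this to $(u,u')$ and to $(v,v')$, and take expectations. With
\eqref{Rstep} and \eqref{CS} we obtain
\begin{equation}\label{budget}
\sum_C\E_m\frac{(Y'-Y)^2}{Y}\le\kappa\,(R_m-\E_mR_{m-1}),
\qquad\kappa=\frac{96\sqrt{2L}}{\eta}.
\end{equation}

\emph{Summation over the levels.} For $\varepsilon>0$, let
$\varphi(y)=y\ln(1+y/\varepsilon)$. This function is nonnegative and increasing
on $[0,\infty)$, and $\varphi''(y)\le2/y$. Comparing it with $2y\ln y$ gives,
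for $y>0$ and $y'\ge0$,
\[
\varphi(y')-\varphi(y)-\varphi'(y)(y'-y)
\le2\Big(y'\ln\frac{y'}{y}-y'+y\Big)\le\frac{2(y'-y)^2}{y}.
\]
We combine this with \eqref{Ystep} and \eqref{budget}, and sum over $m$. The
right side of \eqref{budget} telescopes, so
\begin{equation}\label{final}
\E\sum_C\varphi(Y_0(C))\le\E\sum_C\varphi(Y_M(C))+2\kappa\,\E R_M .
\end{equation}

By \eqref{survive}, the left side is at least $c\,\varphi(\eta)$. Since
$\varphi(y)\le y^2/\varepsilon$ and $Y_M(C)\le L2^{-M}|C|$, the first term on
the right tends to $0$ as $M\to\infty$, by \eqref{small}. For the last term,
\[
\E R_M\le2\sqrt{2L}\;2^{-M}\E|P_M|=2\sqrt{2L}\;\E|P_0|\le2\sqrt{2L}\,B .
\]
Thus \eqref{final} yields
\[
c\,\eta\ln(1+\eta/\varepsilon)\le768\,LB/\eta
\]
for every $\varepsilon>0$. This is false for small $\varepsilon$.
\end{IEEEproof}

\subsection{Higher correlations}

Say that a point $q$ is \emph{separable} from a set $T\subset P$ if, with
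positive probability under $\pi$, we have $f_q=-1$ and $f_p=1$ for all
$p\in T$.

\begin{prop}\label{sep}
Almost surely, whenever $q$ is separable from $T$, we have
$\langle f_qf_S\rangle=0$ for all $S\subset T$.
\end{prop}
\begin{IEEEproof}
The property passes to marginals, so it suffices to prove it under $\rho_1$.
Fix $\eta>0$ and $K\in\N$. Draw a configuration from $\rho_1$ and one column,
which splits it into parts $P^+$ and $P^-$ according to sign. Let $\theta$ be
the probability of the following event: $|P^+|\le K$, and there are
$S\subset P^+$ and $q\in P^-$ with $|\langle f_qf_S\rangle|\ge\eta$.

Now draw a configuration from $\rho_m$ and $m$ independent columns. Let $G$ be
the set of points where all columns equal $1$. Let $G_j$ be the set where the
$j$-th column equals $-1$ and all the others equal $1$. Cutting by the columns
other than the $j$-th leaves $G\cup G_j$, with law $\rho_1$. So $(G,G_j)$ is
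distributed as $(P^+,P^-)$, and the expected number of indices $j$ for which
the event occurs is $m\theta$.

If $q\in G_j$ and $q'\in G_{j'}$ with $j\ne j'$, then some column separates $q$
from $q'$. So almost surely $\beta(q,q')\ne1$, and $\beta(q,q')=0$ by
Proposition~\ref{zeroone}. Thus points taken from distinct sets $G_j$ give
orthonormal functions $f_q$ in $L^2(\pi)$. By Bessel's inequality, each
$S\subset G$ can serve at most $\eta^{-2}$ indices $j$. Hence
$m\theta\le2^K\eta^{-2}$ for all $m$, and $\theta=0$.

This holds for all $K$ and all rational $\eta>0$. Every $f$ in the support of
$\pi$ is drawn with positive probability. So almost surely no such $f$ produces
the event for any $K$ and $\eta$, which is the assertion.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{linear}]
Take a nonempty configuration with the property of Proposition~\ref{sep}. Let
$I\subset P$ be a maximal set such that $(f_p)_{p\in I}$ is uniform on
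$\{\pm1\}^I$. Let $q\notin I$. If $q$ were separable from $I$, then $f_q$ would
be orthogonal to every $f_S$ with $S\subset I$, and $I$ would not be maximal.

We can therefore choose a minimal set $T\subset I$ from which $q$ is not
separable. For every proper subset $S$ of $T$, the point $q$ is separable from
$S$, so $\langle f_qf_S\rangle=0$. Also $\langle f_S\rangle=0$ for every
nonempty $S\subset T$. Hence
\[
0=\Big\langle(1-f_q)\prod_{p\in T}(1+f_p)\Big\rangle=1-\langle f_qf_T\rangle .
\]
So $f_q=f_T$ with probability one under $\pi$. The symmetry of $\pi$ forces
$|T|$ to be odd.

Let $x_q\in\F_2^I$ be the indicator vector of $T$. For $p\in I$, let $x_p$ be
the corresponding unit vector. If $\ell$ is a uniform affine function, then the
values $\ell(x_p)$, $p\in I$, are independent and uniform. Moreover
$\ell(x_q)=\sum_{p\in T}\ell(x_p)$, because $|T|$ is odd. The configuration is
therefore affine.
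\end{IEEEproof}

\section{Constructions}\label{constr}

The first construction shows that our bounds for $\P(X=1)$ are attained. The
second shows that the limit laws covered by Theorem~\ref{main} need not be
Poisson mixtures. The third lies outside the scope of Theorem~\ref{linear}.

\subsection{Random codes}

\begin{prop}
Fix $\mu>0$, and let $d\to\infty$ and $n-d\to\infty$. There are codes with
$\E X^2\le2(\mu+\mu^2)$ for which $X$ converges to the Poisson law of mean
$\mu$. In particular, parts 1) and 3) of Corollary~\ref{cormain} are sharp.
\end{prop}
\begin{IEEEproof}
Put each word in $A$ independently with probability $\mu2^{-d}$. For each fixed
$Q$, the count $|A\cap Q|$ is binomial. It converges to the Poisson law, and
its second moment is at most $\mu+\mu^2$.

For two independent subcubes $Q,Q'$, the probability that $A$ meets $Q\cap Q'$
is at most $\mu2^{d-n}$. Given $Q$ and $Q'$, the counts in $Q\setminus Q'$ and
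$Q'\setminus Q$ are independent. So for each $s$, the variance of
$\P(X=s\mid A)$ is $O(\mu2^{d-n})$, and this conditional probability converges
in probability to its Poisson value. By Markov's inequality,
$\E(X^2\mid A)\le2(\mu+\mu^2)$ with probability at least $1/2$. Suitable codes
therefore exist.
\end{IEEEproof}

\subsection{Hamming codes}

Let $A$ be the Hamming code of length $n=2^d-1$. Suppose that the $d$ free
columns of its parity check matrix have corank $r$. Then $X=2^r$ with
probability $2^{-r}$, and $X=0$ otherwise. A given nonempty set of free columns
sums to zero with probability at most $1/(n-d+1)$, so
$\E X^2=\E2^r\le2+o(1)$. The free columns are asymptotically independent and
uniform, so
\[
\P(X=1)\to\prod_{i\ge1}(1-2^{-i})=0.2887\ldots
\]
This is the constant behind the general lower bound $0.28$ of \cite{AAG}. The
limit law is supported on $0$ and the powers of $2$, so it is not a Poisson
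mixture.

\subsection{Unions of products}

Let $n$ be even and much larger than $d$. For integers $i$ between $d/3$ and
$2d/3$, take independent random sets $U_i,V_i\subset H_{n/2}$, of densities
$2^{-i}$ and $2^{i-d}$ respectively. Put $A=\bigcup_iU_i\times V_i$.

If $Q$ has $s$ free coordinates in the first half, then the $i$-th piece
contributes a product of two independent binomial counts, with means $2^{s-i}$
and $2^{i-s}$. This product has mean $1$, but it is nonzero with probability at
most $2^{-|s-i|}$. So $X$ is tight although its mean is unbounded. With
probability bounded away from zero, $Q$ contains two codewords with the same
first half and independent second halves, for which $\beta\to1/2$. Tightness
alone is therefore not enough for Theorem~\ref{linear}.

\section{Concluding remarks}\label{concl}

We have determined the asymptotic maximum of $\P(X=1)$, and the extremal law,
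over all binary codes with bounded $\E X^2$. Theorem~\ref{main} only requires a
finite second moment of the limit law. Hence, along any sequence of
counterexamples to \eqref{conj}, every subsequential limit of $X$ has either
infinite variance or an atom at infinity. The last construction shows that
such sequences cannot be excluded by affine structure alone.

A natural next step is the case where only $\E X$ is bounded. It would extend
the bound $e^{-\mu}$ on unique erasure decoding to all binary codes. The second
moment is used in Propositions~\ref{trans} and~\ref{zeroone}, and we do not
know whether their conclusions hold under this weaker assumption.

\end{document}
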